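\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[a4paper]{geometry}

\def\T{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[A short proof of the Wasserstein DRO limit theorem]{A Short Proof of the Limit Theorem for Confidence Regions in Wasserstein Distributionally Robust Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Wasserstein ball around the empirical measure gives rise to a robust estimator, which minimizes the largest expected loss over the ball, and to a confidence region, which collects the minimizers of the individual expected losses. Blanchet, Murthy and Si found the joint limit law of these two objects and the empirical risk minimizer, for every polynomial rate of decay of the radius. We give a short proof of their theorem in full. It combines one quadratic expansion of the expected loss, uniform over the ball, with elementary convexity. It uses no transport duality, no second-order expansion in the radius, no profile function and no functional limit theorem. The proof needs less smoothness than the original one. It also gives almost sure expansions, in which the confidence region is approximated in Hausdorff distance.
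\end{abstract}

\maketitle

\section{Introduction}

Distributionally robust optimization with Wasserstein distances is a common way to protect a statistical decision against errors in the model \citep{MEK18,BM19}. It also reproduces familiar regularized estimators, such as the square-root lasso \citep{BKM19}. The basic large-sample result for the method is Theorem 1 of \citet{BMS22}, and the purpose of this paper is to prove that theorem briefly. We first describe the estimation problem.

Let $P_n$ be the empirical measure of independent observations $X_1,\ldots,X_n$ from a distribution $P_*$ on $\R^m$. Let $\ell(x;\beta)$ be a loss, with $\beta$ in a closed convex set $B\subseteq\R^d$, and let $\beta_*$ minimize the expected loss under $P_*$. An empirical risk minimizer is any
\begin{equation}\label{eq:erm}
\beta_n^{ERM}\in\arg\min_{\beta\in B}E_{P_n}\{\ell(X;\beta)\}.
\end{equation}
Its robust counterpart guards against all distributions in a ball $\mathcal U_\delta(P_n)$:
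\begin{equation}\label{eq:dro}
\beta_n^{DRO}(\delta)\in\arg\min_{\beta\in B}\ \sup_{P\in\mathcal U_\delta(P_n)}E_P\{\ell(X;\beta)\}.
\end{equation}

\begin{definition}[Wasserstein balls]
For distributions $P,Q$ on $\R^m$, let $W(P,Q)^2$ be the minimum of $E(\|X-Y\|_q^2)$ over all couplings of $X\sim P$ and $Y\sim Q$. Put $\mathcal U_\delta(P_n)=\{P:W(P_n,P)\le\delta^{1/2}\}$.
\end{definition}

The ball also determines a set of parameters, namely those that are optimal for at least one of its members. This set and the closure of its right limit in $\delta$ are
\[
\Lambda_\delta(P_n)=\bigcup_{P\in\mathcal U_\delta(P_n)}\arg\min_{\beta\in B}E_P\{\ell(X;\beta)\},
\qquad
\Lambda^+_\delta(P_n)=\mathrm{cl}\bigcap_{\epsilon>0}\Lambda_{\delta+\epsilon}(P_n).
\]
For $\delta_n=\eta n^{-\gamma}$, \citet{BMS22} obtain the joint limit law of $\beta_n^{ERM}$, $\beta_n^{DRO}(\delta_n)$ and the confidence region $\Lambda^+_{\delta_n}(P_n)$, after centering and scaling. Their argument has two long branches. For the robust estimator, they dualize the supremum in \eqref{eq:dro} and expand it to second order in the radius. For the region, they dualize the Wasserstein profile function of \citet{BKM19}, prove a functional limit theorem for it, and pass to level sets. The proof given here has three short steps.

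First, we write each member of the ball as the law of $X+\delta_n^{1/2}Z$, with $X\sim P_n$ and $E(\|Z\|_q^2)\le1$. Near $\beta_*$, all the corresponding expected losses are the same quadratic function, up to a constant, a term linear in both $Z$ and $\beta-\beta_*$, and a uniformly small error; see Proposition \ref{prop:uniform}.

Second, we minimize these quadratics one at a time. This shows that the region is close to an affine image of the unit ball of perturbations $Z$. We never have to find a distribution that makes a prescribed parameter exactly optimal, so the profile function is not needed.

Finally, we take the supremum of the quadratics. To locate the robust estimator one must know the increments of its objective up to $o(\delta_n)$, which appears to call for the second-order term in the radius. However, the part of the supremum that involves $Z$ is a convex function of $\beta-\beta_*$, and a first-order approximation of a convex function already determines its slope; see Proposition \ref{prop:robust}. The worst-case distribution is never identified.

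We close the introduction with related work and the sources of our tools. \citet{BMN21} give an expository account of the theorem. The closest work in method is that of \citet{BDOW21}, who use perturbations and H\"older's inequality to differentiate the robust value and optimizer in the radius. We borrow this way of treating the ball. They recover the limit law of the robust estimator by applying their sensitivity formula to the empirical measure. That formula is for a fixed reference measure and, for distances of order two, requires sublinear growth of the mixed derivatives of the loss, whereas linear growth is allowed here. \citet{BS23} also work with perturbations. They obtain the three regimes for the estimator, on a compact parameter set, from an expansion of the gradient of the robust objective. The first-order expansion of that objective is also studied by \citet{GCK24}. These results concern values and estimators rather than the region. For the profile function, \citet{LBGN24} develop higher-order asymptotics, and \citet{XWY26} give a primal argument in the case of principal components.

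The passage from convex objectives to their minimizers, Proposition \ref{prop:argmin}, is a deterministic form of the Basic Corollary of \citet{HP93}. Such arguments were applied to regularized estimators by \citet{KF00} and are also used by \citet{BMS22}. The convergence of slopes of convex functions is classical \citep[Theorem 24.5]{R70}, and the functions $\rho_k$ in the proof of Proposition \ref{prop:uniform} are adapted from the Pasch--Hausdorff envelope \citep[Chapter 9]{RW98}. To our knowledge, what is new is the derivation of all three limits from a single expansion that is uniform over the ball.

\section{Preliminaries and Assumptions}

\subsection{Convergence of closed sets and of convex functions}\label{sec:prelim}

Write $|\cdot|$ for the Euclidean norm on $\R^d$ and $d_H$ for the Hausdorff distance. Closed subsets of $\R^d$ carry the topology of Painlev\'e--Kuratowski convergence. In it, $F_n\to F$ if and only if $\dist(u,F_n)\to\dist(u,F)$ for every $u$ \citep[Corollary 4.7]{RW98}. Given a dense sequence $(u_j)$ in $\R^d$, this separable topology is therefore induced by the metric
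\[
d_{PK}(F,G)=\sum_{j\ge1}2^{-j}\big|e^{-\dist(u_j,F)}-e^{-\dist(u_j,G)}\big|\ \le\ d_H(F,G).
\]
We use two textbook facts about convexity.
\begin{itemize}
\item[(F1)] If finite convex functions on an open convex subset of a Euclidean space have finite limits on a dense subset, then they converge uniformly on compact subsets \citep[Theorem 10.8]{R70}.
\item[(F2)] The Hausdorff distance between two nonempty bounded convex sets is the uniform distance, on the unit sphere, between their support functions \citep[Section 1.8]{S14}.
\end{itemize}

\subsection{Assumptions and notation}

An expectation without a subscript is taken under $P_*$, and $\Rightarrow$ denotes convergence in distribution. Let $1/p+1/q=1$. For a matrix, $|\cdot|$ is the operator norm, with $\|\cdot\|_q$ on $\R^m$ and the Euclidean norm on $\R^d$. Put
\[
h(x,\beta)=D_\beta\ell(x;\beta),\qquad a(x)=D_x\ell(x;\beta_*)\in\R^m,\qquad A(x)=D_xh(x,\beta_*)\in\R^{d\times m}.
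\]

\noindent(A1) We have $q\in(1,\infty)$ and $E(\|X\|_q^2)<\infty$.

\smallskip
\noindent(A2) The loss $\ell:\R^m\times B\to\R$ has the following properties.
\begin{itemize}
\item[a)] It is twice continuously differentiable, and convex in $\beta$.
\item[b)] The point $\beta_*$ is interior to $B$, with $E\{h(X,\beta_*)\}=0$ and $E\{|h(X,\beta_*)|^2\}<\infty$. The matrices $C=E\{D_\beta h(X,\beta_*)\}$ and $E\{A(X)A(X)^\T\}$ are positive definite, and $\mathrm{pr}\{a(X)\ne0\}>0$.
\item[c)] For each $\beta\in B$, the Hessian $D_{xx}\ell(\cdot\,;\beta)$ is bounded. There are constants $\epsilon_0,M>0$ and a $P_*$-integrable function $\bar\kappa$ such that, for all $x$ and all $|v|\le\epsilon_0$, the point $\beta_*+v$ is interior to $B$ and
\[
|D_xh(x,\beta_*+v)|\le M(1+\|x\|_q),\qquad
|D_\beta h(x,\beta_*+v)-D_\beta h(x,\beta_*)|\le\bar\kappa(x)|v|.
\]
\end{itemize}

Since all norms in finite dimensions are equivalent, the hypotheses of Theorem 1 of \citet{BMS22} imply A1--A2. Those hypotheses include further conditions that we do not need: uniform continuity of $D_{xx}\ell$, a local Lipschitz bound on $D_xh$, a local Lipschitz bound on $D_\beta h$ in the variable $x$, and a second moment for $\bar\kappa$.

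As the statement of that theorem presupposes, the estimators are measurable selections and $\Lambda^+_\delta(P_n)$ is regarded as a random closed set. An estimator may be defined arbitrarily when the minimum is not attained.

\section{Main results}

\subsection{The main limit theorem}

The limit is expressed through
\begin{gather*}
\varphi(\xi)=\tfrac14E\{\|A(X)^\T\xi\|_p^2\},\qquad
\varphi^*(\zeta)=\sup_{\xi\in\R^d}\{\xi^\T\zeta-\varphi(\xi)\},\qquad
\Lambda_\eta=\{u:\varphi^*(Cu)\le\eta\},\\
S(\beta)=\big[E\{\|D_x\ell(X;\beta)\|_p^2\}\big]^{1/2},\qquad
f_{\eta,\gamma}(x)=x\,\mathbb I(\gamma\ge1)-\eta^{1/2}D_\beta S(\beta_*)\,\mathbb I(\gamma\le1).
\end{gather*}
The existence of $D_\beta S(\beta_*)$ is checked in the proof of Proposition \ref{prop:robust}. Let $\Lambda_{\eta,\gamma}$ equal $\R^d$ if $\gamma<1$, $\Lambda_\eta$ if $\gamma=1$, and $\{0\}$ if $\gamma>1$.

\begin{theorem}[\citealp{BMS22}]\label{thm:main}
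Assume A1--A2. Let $\delta_n=\eta n^{-\gamma}$ with $\eta,\gamma\in(0,\infty)$, let $\bar\gamma=\min\{\gamma,1\}$, and let $H\sim\mathcal N[0,\mathrm{cov}\{h(X,\beta_*)\}]$. Then
\begin{multline*}
\Big(n^{1/2}\{\beta_n^{ERM}-\beta_*\},\ n^{\bar\gamma/2}\{\beta_n^{DRO}(\delta_n)-\beta_*\},\ n^{1/2}\{\Lambda^+_{\delta_n}(P_n)-\beta_*\}\Big)\\
\Rightarrow\big(C^{-1}H,\ C^{-1}f_{\eta,\gamma}(H),\ \Lambda_{\eta,\gamma}+C^{-1}H\big).
\end{multline*}
\end{theorem}

The three cases compare the radius $\delta_n^{1/2}$ with the sampling error $n^{-1/2}$. For $\gamma>1$ the sampling error dominates and the ball has no effect in the limit. For $\gamma<1$ the radius dominates, and the region eventually fills the whole space when viewed at scale $n^{-1/2}$. For $\gamma=1$ both effects are visible. The proof is in Section \ref{sec:proof-main}.

\subsection{Shape of the confidence region}

The same argument describes the region at its own scale. For $\gamma=1$ the next statement strengthens the first part of Corollary 2 of \citet{BMS22} to Hausdorff convergence. For $\gamma<1$ it gives a non-degenerate limit in place of $\R^d$.

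\begin{corollary}\label{cor:shape}
In the setting of Theorem \ref{thm:main}, if $\gamma\le1$ then
\[
d_H\big[\delta_n^{-1/2}\{\Lambda^+_{\delta_n}(P_n)-\beta_n^{ERM}\},\ \Lambda_1\big]\to0\quad\text{in probability.}
\]
\end{corollary}

\section{Proofs of main results}

Both results follow from expansions that hold along almost every sample path. Given radii $r_n\ge0$ with $r_n\to0$, put
\[
\delta_n=r_n^2,\qquad \bar h_n=E_{P_n}\{h(X,\beta_*)\},\qquad s_n=r_n+|\bar h_n|+n^{-1/2}.
\]
Then $s_n>0$, and $s_n\to0$ almost surely by the law of large numbers.

\begin{theorem}\label{thm:path}
Assume A1--A2. With probability one, the following holds for every sequence $r_n>0$ tending to zero. The minima in \eqref{eq:erm} and \eqref{eq:dro}, with $\delta=\delta_n$, are attained for large $n$, and for any choice of minimizers
\begin{gather}
\beta_n^{ERM}=\beta_*-C^{-1}\bar h_n+o(|\bar h_n|+n^{-1/2}),\label{eq:path-erm}\\
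\beta_n^{DRO}(\delta_n)=\beta_*-C^{-1}\{\bar h_n+r_nD_\beta S(\beta_*)\}+o(s_n),\label{eq:path-dro}\\
d_H\big\{\Lambda^+_{\delta_n}(P_n),\ \beta_*-C^{-1}\bar h_n+r_n\Lambda_1\big\}=o(s_n).\label{eq:path-set}
\end{gather}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:path}}

Let $\Pi_n$ be the set of laws $\pi$ of pairs $(X,Z)$ in $\R^m\times\R^m$ with $X\sim P_n$ and $E_\pi(\|Z\|_q^2)\le1$. By the definition of $W$, the ball $\mathcal U_{\delta_n}(P_n)$ consists of the laws of $X+r_nZ$ for $\pi\in\Pi_n$. Define
\[
L_{n,\pi}(\beta)=E_\pi\{\ell(X+r_nZ;\beta)\},\qquad
\Psi_n(\beta)=\sup_{\pi\in\Pi_n}L_{n,\pi}(\beta),\qquad
\mu_\pi=E_\pi\{A(X)Z\}.
\]
Thus $\Psi_n$ is the objective in \eqref{eq:dro}. By A2.c, $\ell(\cdot\,;\beta)$ grows at most quadratically, so $L_{n,\pi}$ and $\Psi_n$ are finite convex functions on $B$.

For $\psi:\R^m\to\R^m$ write $\|\psi\|_P=[E_P\{\|\psi(X)\|_p^2\}]^{1/2}$. The H\"older and Cauchy--Schwarz inequalities give
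\begin{equation}\label{eq:holder}
\sup_{\pi\in\Pi_n}E_\pi\{\psi(X)^\T Z\}=\|\psi\|_{P_n}.
\end{equation}
For equality, when the right side is positive, choose $Z$ as a function of $X$ with $\|Z\|_q=\|\psi(X)\|_p/\|\psi\|_{P_n}$ and $\psi(X)^\T Z=\|\psi(X)\|_p\|Z\|_q$. By A2.c, the functions $a$ and $A$ grow at most linearly. The law of large numbers at rational $(t,w)\in\R\times\R^d$, followed by (F1), shows that almost surely
\begin{equation}\label{eq:lln}
\|ta+A^\T w\|_{P_n}\to\|ta+A^\T w\|_{P_*}\quad\text{uniformly for $(t,w)$ in compact sets.}
\end{equation}

We use three propositions, which are proved in Appendix \ref{app}. The first is the uniform expansion, the second takes its supremum, and the third turns expansions into minimizers.

\begin{proposition}\label{prop:uniform}
Almost surely, for every sequence $r_n\ge0$ tending to zero and every $u\in\R^d$,
\[
L_{n,\pi}(\beta_*+s_nu)-L_{n,\pi}(\beta_*)=s_n(\bar h_n+r_n\mu_\pi)^\T u+\tfrac12s_n^2u^\T Cu+o(s_n^2),
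\]
uniformly over $\pi\in\Pi_n$.
\end{proposition}

\begin{proposition}\label{prop:robust}
Almost surely, for every sequence $r_n>0$ tending to zero and every $u\in\R^d$,
\[
\Psi_n(\beta_*+s_nu)-\Psi_n(\beta_*)=s_n\{\bar h_n+r_nD_\beta S(\beta_*)\}^\T u+\tfrac12s_n^2u^\T Cu+o(s_n^2).
\]
\end{proposition}

\begin{proposition}\label{prop:argmin}
Let $F_n:B\to\R$ be convex, let $s_n>0$ tend to zero, and let $b_n=O(s_n)$ in $\R^d$. Suppose that for every $u\in\R^d$,
\[
F_n(\beta_*+s_nu)-F_n(\beta_*)=s_nb_n^\T u+\tfrac12s_n^2u^\T Cu+o(s_n^2).
\]
Then $F_n$ attains its minimum for large $n$, and all its minimizers lie within $o(s_n)$ of $\beta_*-C^{-1}b_n$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:path}]
Fix a sample path on which $\bar h_n\to0$ and on which \eqref{eq:lln} and Propositions \ref{prop:uniform} and \ref{prop:robust} hold. Proposition \ref{prop:argmin} gives \eqref{eq:path-erm} when combined with Proposition \ref{prop:uniform} for the radii $r_n=0$. It gives \eqref{eq:path-dro} when combined with Proposition \ref{prop:robust}.

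For the region, consider $K_n=\{\mu_\pi:\pi\in\Pi_n\}$, which is convex because $\Pi_n$ is. By \eqref{eq:holder} its support function is $\|A^\T\xi\|_{P_n}$. By \eqref{eq:lln} this converges, uniformly on the unit sphere, to $2\varphi(\xi)^{1/2}$, which is the support function of
\[
K=\{\zeta:\xi^\T\zeta\le2\varphi(\xi)^{1/2}\text{ for all }\xi\}.
\]
So $d_H(K_n,K)\to0$ by (F2). Moreover, $\varphi^*(\zeta)\le1$ means that $\xi^\T\zeta\le t^{-1}+t\varphi(\xi)$ for all $\xi$ and all $t>0$. Minimizing over $t$ shows that $K=\{\varphi^*\le1\}=C\Lambda_1$. This set is compact and symmetric.

Take any sequence $\pi_n\in\Pi_n$. By Proposition \ref{prop:uniform}, Proposition \ref{prop:argmin} applies to $F_n=L_{n,\pi_n}$ with $b_n=\bar h_n+r_n\mu_{\pi_n}=O(s_n)$. The sequence is arbitrary, so the conclusion is uniform in $\pi$. That is, for large $n$ every $L_{n,\pi}$ has a minimizer, and all its minimizers lie within $o(s_n)$ of $\beta_*-C^{-1}(\bar h_n+r_n\mu_\pi)$, uniformly over $\Pi_n$. Taking the union over $\pi$ gives
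\[
d_H\big\{\Lambda_{\delta_n}(P_n),\ \beta_*-C^{-1}(\bar h_n+r_nK_n)\big\}=o(s_n).
\]
Since $-C^{-1}K_n\to\Lambda_1$ in $d_H$, this is \eqref{eq:path-set} with $\Lambda_{\delta_n}(P_n)$ in place of $\Lambda^+_{\delta_n}(P_n)$. The same estimate holds for $\delta_n'=(1+1/n)^2\delta_n$, and this change moves the approximating set by only $O(r_n/n)$. Now \eqref{eq:path-set} follows from
\[
\Lambda_{\delta_n}(P_n)\subseteq\Lambda^+_{\delta_n}(P_n)\subseteq\mathrm{cl}\,\Lambda_{\delta_n'}(P_n).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof-main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the central limit theorem, $H_n=-n^{1/2}\bar h_n\Rightarrow H$. Take $r_n=\eta^{1/2}n^{-\gamma/2}$, so that $n^{\bar\gamma/2}s_n=O_p(1)$. Then \eqref{eq:path-erm} and \eqref{eq:path-dro} give
\begin{align*}
n^{1/2}\{\beta_n^{ERM}-\beta_*\}&=C^{-1}H_n+o_p(1),\\
n^{\bar\gamma/2}\{\beta_n^{DRO}(\delta_n)-\beta_*\}&=C^{-1}f_{\eta,\gamma}(H_n)+o_p(1).
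\end{align*}
Write $\Gamma_n(\delta)=n^{1/2}\{\Lambda^+_\delta(P_n)-\beta_*\}$. We claim that
\begin{equation}\label{eq:claim}
d_{PK}\{\Gamma_n(\delta_n),\ \Lambda_{\eta,\gamma}+C^{-1}H_n\}=o_p(1).
\end{equation}

If $\gamma\ge1$, this holds even for $d_H$, by \eqref{eq:path-set}. Indeed, $n^{1/2}r_n\Lambda_1$ tends to $\{0\}$ when $\gamma>1$. When $\gamma=1$ it equals $\eta^{1/2}\Lambda_1=\Lambda_\eta$, because $\varphi^*$ is homogeneous of degree two.

If $\gamma<1$, fix $u\in\R^d$ and $k>0$. For large $n$ we have $\Gamma_n(\delta_n)\supseteq\Gamma_n(k/n)$, so the Hausdorff estimate for $\gamma=1$ gives
\[
\dist\{u,\Gamma_n(\delta_n)\}\le\dist(u,\Lambda_k+C^{-1}H_n)+o_p(1).
\]
The distance on the right vanishes when $\varphi^*(Cu-H_n)\le k$. Since $E\{A(X)A(X)^\T\}$ is positive definite, $\varphi(\xi)\ge c|\xi|^2$ for some $c>0$, and so $\varphi^*(\zeta)\le|\zeta|^2/(4c)$. As $(H_n)$ is tight, $\inf_n\mathrm{pr}\{\varphi^*(Cu-H_n)\le k\}\to1$ as $k\to\infty$. Hence $\dist\{u,\Gamma_n(\delta_n)\}=o_p(1)$ for every $u$, which is \eqref{eq:claim}.

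The triplet in the theorem is therefore within $o_p(1)$ of the image of $H_n$ under the continuous map
\[
x\mapsto\big(C^{-1}x,\ C^{-1}f_{\eta,\gamma}(x),\ \Lambda_{\eta,\gamma}+C^{-1}x\big).
\]
The continuous mapping theorem and Slutsky's lemma complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:shape}]
Combine \eqref{eq:path-erm} and \eqref{eq:path-set}, and note that $s_n/r_n=O_p(1)$ when $\gamma\le1$.
\end{proof}

\section{Discussions}

The proof shows where each non-degeneracy condition is needed. The conditions $1<q<\infty$ and $\mathrm{pr}\{a(X)\ne0\}>0$ serve only to produce the gradient in Proposition \ref{prop:robust}. In particular, \eqref{eq:path-set} and Corollary \ref{cor:shape} remain true for $q=1$ and $q=\infty$. Positive definiteness of $E\{A(X)A(X)^\T\}$ is used only to obtain the limit $\R^d$ when $\gamma<1$.

We have not revisited the other results of \citet{BMS22}, such as their minimax theorem, their extensions to constrained supports, or their limit theorem for the profile function. The last of these keeps its own interest. Convergence of sets does not by itself give the limiting probability that the region contains a given point, and the profile function is the natural tool for that question.

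\appendix

\section{Proofs of Propositions \ref{prop:uniform}--\ref{prop:argmin}}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:uniform}]
We first record the continuity of $D_xh$ in a form that can be integrated. For integers $k>M$, let
\[
\rho_k(x)=\sup_{y\in\R^m,\ |v|\le\epsilon_0}\Big\{|D_xh(x+y,\beta_*+v)-A(x)|-k(\|y\|_q+|v|)\Big\}.
\]
This is a supremum of continuous functions of $x$, so it is measurable. The expression in braces vanishes at $(y,v)=(0,0)$, and by A2.c it is at most $2M(1+\|x\|_q)-(k-M)(\|y\|_q+|v|)$. Hence $0\le\rho_k(x)\le2M(1+\|x\|_q)$, and the supremum may be restricted to a neighborhood of $(0,0)$ that shrinks as $k\to\infty$. Continuity of $D_xh$ gives $\rho_k(x)\to0$, and dominated convergence gives $E\{\rho_k(X)^2\}\to0$.

Fix a sample path on which the law of large numbers holds for $h(\cdot,\beta_*)$, $D_\beta h(\cdot,\beta_*)$, $\bar\kappa$ and every $\rho_k^2$. Put $v=s_nu$, so that $|v|\le\epsilon_0$ for large $n$. Two applications of the fundamental theorem of calculus give
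\begin{multline*}
\ell(X+r_nZ;\beta_*+v)-\ell(X+r_nZ;\beta_*)=\{\ell(X;\beta_*+v)-\ell(X;\beta_*)\}\\
+r_n\int_0^1\!\!\int_0^1v^\T D_xh(X+tr_nZ,\beta_*+t'v)Z\,\mathrm dt\,\mathrm dt'.
\end{multline*}
Take expectations under $\pi$. The term in braces does not involve $Z$. By Taylor's formula and A2.c, its expectation is
\[
\bar h_n^\T v+\tfrac12v^\T E_{P_n}\{D_\beta h(X,\beta_*)\}v+O\big[|v|^3E_{P_n}\{\bar\kappa(X)\}\big]
=\bar h_n^\T v+\tfrac12v^\T Cv+o(s_n^2).
\]
In the last term, replacing $D_xh$ by $A(X)$ gives the expectation $r_n\mu_\pi^\T v$. By the definition of $\rho_k$ and the Cauchy--Schwarz inequality, the error in doing so is at most
\[
r_n|v|\,E_\pi\big[\{\rho_k(X)+kr_n\|Z\|_q+k|v|\}\|Z\|_q\big]
\le s_n^2|u|\Big([E_{P_n}\{\rho_k(X)^2\}]^{1/2}+kr_n+k|v|\Big).
\]
This bound does not depend on $\pi$. Divide by $s_n^2$, let $n\to\infty$, and then let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:robust}]
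Fix a sample path on which $\bar h_n\to0$ and on which \eqref{eq:lln} and Proposition \ref{prop:uniform} hold. For $w\in\R^d$ define
\[
g_n(w)=\sup_{\pi\in\Pi_n}\left[\frac{L_{n,\pi}(\beta_*)-E_{P_n}\{\ell(X;\beta_*)\}}{r_n}+\mu_\pi^\T w\right].
\]
This is a supremum of affine functions of $w$, so it is convex. In Proposition \ref{prop:uniform}, move $L_{n,\pi}(\beta_*)$ to the right side and take the supremum over $\pi$. This gives
\begin{equation}\label{eq:sup}
\Psi_n(\beta_*+s_nu)-\Psi_n(\beta_*)=r_n\{g_n(s_nu)-g_n(0)\}+s_n\bar h_n^\T u+\tfrac12s_n^2u^\T Cu+o(s_n^2).
\end{equation}
Since $D_{xx}\ell(\cdot\,;\beta_*)$ is bounded, the fraction in the definition of $g_n$ equals $E_\pi\{a(X)^\T Z\}+O(r_n)$, uniformly in $\pi$. By \eqref{eq:holder} and \eqref{eq:lln}, for every $w$,
\[
g_n(w)=\|a+A^\T w\|_{P_n}+O(r_n)\ \longrightarrow\ g(w):=\|a+A^\T w\|_{P_*}.
\]

We check that $g$ and $S(\beta_*+\cdot)$ are differentiable at $0$ with the same gradient. The maps $w\mapsto a(x)+A(x)^\T w$ and $w\mapsto D_x\ell(x;\beta_*+w)$ have the same value and derivative at $0$. By A2.c, both maps and their derivatives are $O(1+\|x\|_q)$, uniformly for $|w|\le\epsilon_0$. As $1<p<\infty$, the function $\|\cdot\|_p^2$ is continuously differentiable, with a gradient of linear growth. By A1 we may therefore differentiate under the expectation, and $g^2$ and $S(\beta_*+\cdot)^2$ have the same gradient at $0$. Their common value there is positive by A2.b, so $Dg(0)=D_\beta S(\beta_*)$.

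Now fix $t>0$. Once $s_n\le t$, convexity gives
\[
\frac{g_n(0)-g_n(-tu)}{t}\le\frac{g_n(s_nu)-g_n(0)}{s_n}\le\frac{g_n(tu)-g_n(0)}{t}.
\]
Letting $n\to\infty$ and then $t\downarrow0$ shows that the middle term tends to $D_\beta S(\beta_*)^\T u$. Substitute this in \eqref{eq:sup} and use $r_n\le s_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:argmin}]
Let $G_n(u)=s_n^{-2}\{F_n(\beta_*+s_nu)-F_n(\beta_*)\}$. Since $\beta_*$ is interior to $B$, any given ball lies in the interior of the domain of $G_n$ for large $n$. The convex functions $G_n(u)-b_n^\T u/s_n$ converge pointwise to $u^\T Cu/2$, hence uniformly on compact sets by (F1). The points $u_n=-C^{-1}b_n/s_n$ are bounded. For fixed $\varepsilon>0$, completing the square therefore gives
\[
G_n(u_n+w)-G_n(u_n)=\tfrac12w^\T Cw+o(1)\quad\text{uniformly for }|w|\le\varepsilon.
\]
For large $n$ the left side is positive on the sphere $|w|=\varepsilon$, and so, by convexity, at every point of its domain outside that sphere. Being continuous on the closed ball of radius $\varepsilon$ about $u_n$, the function $G_n$ attains its global minimum in that ball and nowhere else. As $\varepsilon$ is arbitrary, the claim follows.
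\end{proof}

\end{document}
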